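\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\title{The second-order term in the Erd\H{o}s--Frankl--Pach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_d(n)$ be the largest size of a $(d+1)$-uniform set system on $n$ points with VC-dimension at most $d$. Chao, Xu, Yip and Zhang proved that $M_d(n)\le\binom{n-1}{d}+O_d(n^{d-1-\frac1{4d-2}})$, and Yang and Yu reduced the error term to $O_d(n^{d-2})$. We determine this term asymptotically: for every fixed $d\ge3$,
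\[
M_d(n)=\binom{n-1}{d}+(1+o(1))\binom{n-4}{d-2}.
\]
Thus the conjecture of Mubayi and Zhao, recently disproved in its exact form, is correct up to $o(n^{d-2})$. The proof combines a near-injection with the simplex removal lemma and matrix scaling.
\end{abstract}

\section{Introduction}
\subsection{Background}
A set system $\cF$ \emph{shatters} a set $S$ if $\{F\cap S:F\in\cF\}=2^S$. Its \emph{VC-dimension} is the largest size of a shattered set. The Sauer--Shelah lemma~\cite{Sauer,Shelah,VC} gives the exact maximum size of a set system on $[n]$ with prescribed VC-dimension. The uniform version, raised by Erd\H{o}s~\cite{Erdos} and by Frankl and Pach~\cite{FP}, is unsolved.

\begin{ques}\label{question}
Determine $M_d(n)$, the largest size of a family $\cF\subseteq\binom{[n]}{d+1}$ of VC-dimension at most $d$.
\end{ques}

Frankl and Pach~\cite{FP} proved $M_d(n)\le\binom nd$. A star gives $M_d(n)\ge\binom{n-1}{d}$, and Ahlswede and Khachatrian~\cite{AK} improved this to
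\begin{equation}\label{eq:AK}
M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}\qquad(n\ge 2d+2).
\end{equation}
Mubayi and Zhao~\cite{MZ} conjectured that equality holds for large $n$. Wang, Xu and Zhang~\cite{WXZ} confirmed this for $d=2$. For every $d\ge3$ it was disproved by Tran and Xu~\cite{TX} and, independently, by Zhao and Ge~\cite{ZG}, whose constructions exceed~\eqref{eq:AK} by $\Theta_d(n^{d-3})$.

After smaller improvements of the Frankl--Pach bound in~\cite{MZ,GXYZZ}, Chao, Xu, Yip and Zhang~\cite{CXYZ} showed that $M_d(n)\le\binom{n-1}{d}+O_d(n^{d-1-\frac1{4d-2}})$. The strongest upper bound known to us is the following.

\begin{theorem}[Yang--Yu~\cite{YY}]\label{thm:YY}
For fixed $d$, we have $M_d(n)\le\binom{n-1}{d}+O_d(n^{d-2})$.
\end{theorem}

\subsection{The sharp second-order term}
Theorem~\ref{thm:YY} and~\eqref{eq:AK} determine $M_d(n)-\binom{n-1}{d}$ up to a factor depending on $d$. We remove this factor in every dimension.

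\begin{theorem}\label{thm:main}
For every fixed $d\ge3$, as $n\to\infty$,
\[
M_d(n)=\binom{n-1}{d}+(1+o(1))\binom{n-4}{d-2}.
\]
\end{theorem}

In particular $M_3(n)=\binom{n-1}{3}+n+o(n)$. This is an asymptotic form of the conjecture of Tran and Xu~\cite{TX} that $M_3(n)=\binom{n-1}{3}+n-3$ for large $n$. We do not determine the exact value; see Section~\ref{sec:conclusion}.

\section{Useful Tools}
Let $\cF\subseteq\binom{[n]}{d+1}$ have VC-dimension at most $d$. Each $F\in\cF$ has a subset $B\subsetneq F$ with $F'\cap F\ne B$ for all $F'\in\cF$. We fix such a subset $B_F$ of maximum size and call it \emph{the witness} of $F$. The next lemma extends a sunflower argument of Mubayi and Zhao~\cite{MZ}.

\begin{lemma}[{\cite[Claim 3.2]{CXYZ}}]\label{lem:witness}
Every set is the witness of $O_d(1)$ members of $\cF$.
\end{lemma}

We need only a weak form of the Kruskal--Katona theorem. Here $\partial\mathcal A$ is the family of $(k-1)$-subsets of the members of a $k$-uniform family $\mathcal A$.

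\begin{theorem}[\cite{Katona,Kruskal}]\label{thm:KK}
If $\mathcal A$ is $k$-uniform and $k\ge2$, then $|\partial\mathcal A|\ge|\mathcal A|^{(k-1)/k}$.
\end{theorem}

A \emph{simplex} in an $r$-uniform hypergraph is a complete subhypergraph on $r+1$ vertices. The following is a standard form of the simplex removal lemma.

\begin{theorem}[\cite{Gowers,NRS,RS}]\label{thm:removal}
For $r\ge1$ and $\varepsilon>0$ there is $\delta>0$ such that every $(r+1)$-partite $r$-uniform hypergraph with parts of size $n$ and at least $\varepsilon n^r$ edge-disjoint simplices has at least $\delta n^{r+1}$ simplices.
\end{theorem}

Our last tool is approximate matrix scaling.

\begin{theorem}[Sinkhorn--Knopp~\cite{SK}]\label{thm:SK}
Let $(M_{ij})$ be a nonnegative square matrix with $\prod_iM_{i\sigma(i)}>0$ for some permutation $\sigma$. For every $\delta>0$ there are positive numbers $\alpha_i,\beta_j$ such that all row and column sums of $(\alpha_iM_{ij}\beta_j)$ lie in $[1-\delta,1+\delta]$.
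\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
By~\eqref{eq:AK}, only the upper bound needs proof. Fix $d\ge3$, and let $\cF\subseteq\binom{[n]}{d+1}$ have VC-dimension at most $d$ and size at least $\binom{n-1}{d}$. A \emph{member} always means a member of $\cF$. We write $X+y$ and $X-y$ for $X\cup\{y\}$ and $X\setminus\{y\}$. Put $P_F=F\setminus B_F$. We constantly use the definition of a witness in the form
\[
\text{every member containing $B_F$ meets $P_F$.}
\]

A \emph{cell} is a $(d-2)$-subset of $[n]$, and a \emph{face} of a member is one of its $d$-subsets. The \emph{degree} of a $d$-set is the number of members containing it. Sets of degree zero are \emph{uncovered}, and $u$ denotes their number. If $|B_F|=d$, we call $F$ \emph{simple} and $B_F$ \emph{private}. Private sets have degree one. By maximality of witnesses, every face of a non-simple member has degree at least two.

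Let $\cF_i=\{F:|B_F|=d-i\}$. Lemma~\ref{lem:witness} gives $|\cF_i|=O(n^{d-i})$.

\subsection{Overview of the proof}
We pick a random vertex $v$ and try to map $\cF$ injectively to the covered $d$-sets avoiding $v$. Apart from a small error, each member that we cannot place is charged to a cell or to an uncovered set, and nothing is charged twice. This gives
\[
|\cF|\le\left(\binom{n-1}{d}-u\right)+\left(\binom n{d-2}+u\right)+o(n^{d-2}).
\]
Section~\ref{sec:first} describes all but $O(n^{d-2})$ of the $d$-sets. Section~\ref{sec:negligible} uses this description to exclude several local configurations. We define the map in Section~\ref{sec:map} and deal with most kinds of collision in Section~\ref{sec:charge}. The last kind is counted globally, by matrix scaling, in Section~\ref{sec:scaling}.

Two ingredients come from earlier work. The use of a small set of vertices meeting almost all members, together with near-injections, is due to Chao, Xu, Yip and Zhang~\cite{CXYZ}. The pairs that we call twins, and the quadratic estimate relating them to uncovered sets, appear in Yang and Yu~\cite{YY}.

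\subsection{A first approximation}\label{sec:first}
A \emph{twin} is a pair of members $F,F'\in\cF_1$ with distinct witnesses such that $B_F\cup B_{F'}=F\cap F'$. We always write
\[
A=B_F=E+a,\quad B=B_{F'}=E+b,\quad G=E+a+b,\quad F=G+c,\quad F'=G+c'.
\]
Thus $P_F=\{b,c\}$ and $P_{F'}=\{a,c'\}$ are disjoint. We call $E$ the \emph{core}, $G$ the \emph{base}, and $c,c'$ the \emph{colours} of the twin. Each witness occurs in $O(1)$ twins. Let $t_E$ count the twins with core $E$.

The number of non-private $d$-sets is at most $\binom nd-|\cF|+O(n^{d-1})=O(n^{d-1})$. By averaging, there is a vertex $v_0$ for which each of the following families has size $O(n^{d-2})$:
\begin{itemize}[nosep]
\item the non-private $d$-sets containing $v_0$;
\item the non-simple members containing $v_0$;
\item the non-private $d$-sets $T$ of degree at most three with $T+v_0\in\cF$.
\end{itemize}
For a $(d-1)$-set $S$, put $m(S)=c$ if $S+v_0$ is the private face of $S+v_0+c$ and $S+c$ has degree at least four. This defines $m(S)$ for all but $O(n^{d-2})$ sets $S$. Call the sets $S+m(S)$ \emph{heavy}. Since they have degree at least four,
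\begin{equation}\label{eq:heavy}
\text{a heavy set containing $B_F$, where $F\in\cF_1\cup\cF_2$, meets $P_F$.}
\end{equation}
A $d$-set is \emph{light} if it equals $F-m(B_F)$ for some $F\in\cF_1$ and is not the base of a twin. In that case $F$ is unique. A $d$-set that is not private, heavy or light is \emph{exceptional}.

\begin{claim}\label{claim:first}
There are $O(n^{d-2})$ exceptional sets, and $\sum_Et_E^2=O(n^{d-2})$. In particular $u=O(n^{d-2})$.
\end{claim}
\begin{poc}
Map each member $F\ni v_0$ to $F-v_0$. If $v_0\notin F$, map $F$ to $B_F$ when it is simple, and to $F-m(B_F)$ when $F\in\cF_1$ and $m(B_F)$ is defined. This omits $O(n^{d-2})$ members. In the last two cases the image $T$ satisfies $T+v_0\notin\cF$, so two members with the same image form a twin. Hence at most $O(n^{d-2})+\sum t_E$ of the $d$-sets avoiding $v_0$ are not images. By the choice of $v_0$, the number of exceptional sets, and therefore $u$, is $O(n^{d-2}+\sum t_E)$.

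Take two twins with the same core such that $a_2,b_2\notin F_1\cup F_1'$ and $a_1,b_1\notin F_2\cup F_2'$. This excludes only $O(\sum t_E)$ pairs. If $A_2\cup A_1$ and $A_2\cup B_1$ were both covered, then $P_{F_2}$ would meet both $P_{F_1}$ and $P_{F_1'}$, forcing $b_2\in F_1\cup F_1'$. So one of them is uncovered. Each uncovered set arises $O(1)$ times, whence $\sum t_E^2=O(n^{d-2}+\sum t_E)$. The claim follows by the Cauchy--Schwarz inequality.
\end{poc}

A private or light set $T$ comes from a unique member $T+\chi(T)$, and we call $\chi(T)$ its \emph{colour}. A member gives a colour to at most one of its faces. Moreover,
\begin{equation}\label{eq:colour}
S+\chi(T)\text{ is non-private for every $(d-1)$-set }S\subseteq T.
\end{equation}
The next fact follows directly from~\eqref{eq:heavy} and the definitions.

\begin{fact}\label{fact:twin}
Consider a twin and a vertex $x\notin F\cup F'$ such that neither $A+x$ nor $B+x$ is exceptional. Then $\chi(A+x)\in\{b,c\}$ and $\chi(B+x)\in\{a,c'\}$, and at least one of these colours lies outside $G$. If $A+x+c\notin\cF$, then $G+x$ is a simple member and $B+x$ is light with colour $c'$. The symmetric statement also holds.
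\end{fact}

\begin{claim}\label{claim:concentration}
For every $\varepsilon>0$ and large $n$, some set of $O_\varepsilon(1)$ vertices contains $m(S)$ for all but $\varepsilon n^{d-1}$ sets $S$, the colours of all but $\varepsilon n^{d-1}$ light sets, and the colours of all but $\varepsilon n^d$ private sets.
\end{claim}
\begin{poc}
If $E\in\partial m^{-1}(c)$, then $E+v_0+c$ is non-private. Thus $\sum_c|\partial m^{-1}(c)|=O(n^{d-2})$. By Theorem~\ref{thm:KK}, the classes $m^{-1}(c)$ of size at most $\delta n^{d-1}$ have total size $O(\delta^{1/(d-1)}n^{d-1})$. There are at most $1/\delta$ other classes. This proves the first assertion, and the second follows from Lemma~\ref{lem:witness}. For the third, argue in the same way: by~\eqref{eq:colour}, the shadows of the colour classes of private sets have total size $O(n^{d-1})$.
\end{poc}

Given a vertex set $J$ and a $(d-1)$-set $S$ disjoint from it, let
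\[
\Pi(S)=\{j\in J:S+j\text{ is non-private}\}.
\]
We call $S$ \emph{normal} if $S\cap J=\emptyset$, $m(S)$ is defined, $|\Pi(S)|\le2$, and the following holds:
\begin{equation}\label{eq:normal}
\text{if $|\Pi(S)|=2$, then $m(S)\in\Pi(S)$ and every member containing $S$ meets $\Pi(S)$.}
\end{equation}

\begin{claim}\label{claim:normal}
If $J$ has bounded size, then all but $O(n^{d-2})$ of the $(d-1)$-sets are normal.
\end{claim}
\begin{poc}
Exclude those $S$ that meet $J$ or have $m(S)$ undefined. Also exclude $S$ if some $S+j$ with $j\in J$ is exceptional, or is heavy or light through a $(d-1)$-set containing $j$. This excludes $O(n^{d-2})$ sets. For any other $S$ and any $j\in\Pi(S)-m(S)$, the set $S$ is the witness of the member $S+j+m(S)$. So $S$ is normal unless there are two such vertices $j,j'$.

In that case $S+j$ lies in a second member, which meets $\{j',m(S)\}$ and hence equals $S+j+j'$. Its witness is not $S+j$ or $S+j'$, and it is not $S$ by~\eqref{eq:heavy}. It therefore has at most $d-2$ vertices outside $J$, and there are only $O(n^{d-2})$ such members.
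\end{poc}

\subsection{Negligible configurations}\label{sec:negligible}
Fix $\eta>0$ and a sequence of families $\cF$ with $n\to\infty$. It suffices to prove that along a subsequence
\begin{equation}\label{eq:goal}
|\cF|\le\binom{n-1}{d}+\binom n{d-2}+O_d(\eta)\,n^{d-2}.
\end{equation}
To \emph{discard} a member means to leave it out of the eventual injection. It stays in $\cF$, so the notions defined above do not change. We can afford to discard $O_d(\eta)n^{d-2}$ members.

Let $\cK$ consist of the members of twins, the members of $\cF_2$, and the members of $\cF_1$ whose witness lies inside a member of $\cF_2$. Then $|\cK|=O(n^{d-2})$. List the vertices by decreasing degree in $\cK$. Pass to a subsequence along which, for every $i$, the $i$th degree divided by $n^{d-2}$ converges. The limits have finite sum. So there are a constant $k$ and a slowly growing $k_n\to\infty$ such that at most $\eta n^{d-2}$ members of $\cK$ contain a vertex whose position lies in $(k,k_n]$. Discard these members.

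Let $J$ consist of the first $k$ vertices and the set given by Claim~\ref{claim:concentration} with $\varepsilon=\eta$. Then $|J|$ is bounded, and
\begin{equation}\label{eq:J}
\text{each vertex outside $J$ lies in $o(n^{d-2})$ undiscarded members of $\cK$.}
\end{equation}
From now on implicit constants may depend on $\eta$ and $|J|$, except in $O_d(\cdot)$. We also discard all $F$ with $|B_F\setminus J|\le d-3$, and the members of all twins whose core meets $J$. By Lemma~\ref{lem:witness}, Claim~\ref{claim:first} and Cauchy--Schwarz, there are $o(n^{d-2})$ of these.

\medskip
A \emph{configuration} is a bounded tuple of undiscarded members, possibly with some extra vertices. In each class that we consider, any one of these members determines the configuration up to $O(1)$ choices. A class is \emph{negligible} if it has size $o(n^{d-2})$. To show that a class is negligible we suppose otherwise. We may then repeatedly pass to a subsequence and to a subclass of size $\Theta(n^{d-2})$. The word \emph{typical} means ``for all but a proportion $o(1)$''. We use three principles throughout.

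\begin{enumerate}[(P1)]
\item A vertex-valued function is \emph{diffuse} if it takes each value on only a proportion $o(1)$ of its domain. By~\eqref{eq:J}, we may assume that each vertex of a member of $\cK$ in the configuration $X$ is either a fixed element of $J$ or diffuse.

\item A set $Z=Z(X)$ is \emph{thin} if it determines $X$ up to $O(1)$ choices. The witnesses in $X$ are thin, even after deleting their vertices in $J$. By Claim~\ref{claim:first}, we may assume that the cores of the twins in $X$ are thin. If $Z$ is thin, then for a typical pair $(X,x)$ with $x\in[n]$, the set $Z+x$ avoids any prescribed family of $o(n^{d-1})$ sets. Together with Claims~\ref{claim:first}, \ref{claim:concentration} and~\ref{claim:normal}, this shows that typically:
\begin{itemize}[nosep]
\item if $|Z|=d-2$, then $Z+x$ is normal, and $m(Z+x)$ differs from any given diffuse vertex;
\item if $|Z|=d-1$, then $Z+x$ is not exceptional, and if it is light, its colour differs from any given diffuse vertex;
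\item if $|Z|=d-1$ and all vertices of $Z$ are diffuse, then $Z+x$ is not heavy.
\end{itemize}
Likewise, for a thin cell $Z$ and typical $(X,x,x')$, the set $Z+x+x'$ is private and its colour differs from any given diffuse vertex.

\item Let $C+e$ be a thin cell. There are $\Theta(n^{d-1})$ pairs $(X,\bar X)$ of configurations with the same $C$. We call them \emph{pairs along $C$}, and mark the data of $\bar X$ with a bar. Any property of a typical $(X,x)$ holds for a typical such pair with $x=\bar e$.

We may assume that each vertex $y$ of $X$ is either determined by $C$, or \emph{rare}, meaning that each value of $(C,y)$ occurs $o(n)$ times. Indeed, for given $C$ only $O(1)$ values of $y$ occur $\Omega(n)$ times. For a typical pair along $C$, a coincidence $y=\bar z$ then forces both $y$ and $z$ to be determined by $C$, so that $y=z$.
\end{enumerate}

The next claim is our only use of the removal lemma.

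\begin{claim}\label{claim:removal}
Consider a non-negligible class of configurations containing a member of $\cK\cap\cF_1$ with witness $B=E+b$, where $E$ is thin, and a diffuse vertex $y\notin B$. It cannot happen that $B+x$ is private with colour $y$ for typical $(X,x)$.
\end{claim}
\begin{poc}
Suppose it does. Then $T=E+y+x$ is typically non-private, and hence light. Let $S=T-z$ be the witness of $T+\chi(T)$. Every member containing $S$ meets $\{z,m(S)\}$. Also $m(S)\ne b$, because $T+b$ is simple. For each $X$ only $O(1)$ vertices $x$ have $z=x$, so typically $z\in E+y$.

Write $E=\{e_1,\dots,e_{d-2}\}$ and $C_i=E-e_i$. Pass to a subclass in which the cells $E$ are distinct and, for each $i$, the pairs $(C_i,y)$ either are all distinct or take $o(n^{d-2})$ values. Let $I$ be the set of indices of the first kind. If $z=e_i$, then $S=C_i+y+x$ determines $(X,x)$ up to $O(1)$ choices. Hence $z=e_i$ is atypical for $i\notin I$.

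Suppose $I=\emptyset$, so that typically $z=y$. For a typical pair along $C_i$, put $S=E\cup\bar E$. The member $S+\bar b+\bar y$ avoids $m(S)$, so it contains $y$. By (P3) we may assume that $y$ is determined by each $C_i$. For a small fixed $\delta>0$, repeatedly delete any configuration that shares one of its sets $C_i$ with fewer than $\delta n$ remaining configurations. Some configuration survives. Changing the coordinates $e_i$ one at a time now gives $(\delta n)^{d-2}$ configurations with the same $y$, although $y$ is diffuse.

Suppose $I\ne\emptyset$. Fix the coordinates outside $I$, and regard the tuples $((e_i)_{i\in I},y)$ as edge-disjoint simplices. Applying Theorem~\ref{thm:removal} and summing over the fixed coordinates, we find $\Omega(n^{d-1})$ pairs $(X,x)$ with the following property: for each $i\in I$, some configuration $X_i$ has the same $C_i$ as $X$ and has $y(X_i)=x$.

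Take a typical such pair. Choose $i\in I$ with $z\in\{e_i,y\}$, let $t$ be the other of these two vertices, and write $\bar X=X_i$. The pair $(\bar X,t)$ determines $(X,x)$ up to $O(1)$ choices, so our assumption applies to it. Thus
\[
\bar B+\bar y+t=S+\bar e_i+\bar b
\]
is a member. It typically avoids $z$, because $(\bar X,z)$ also determines $(X,x)$ up to $O(1)$ choices. It typically avoids $m(S)$, because $\bar e_i$ is diffuse and $\bar b$ is diffuse or equal to $b$. This is a contradiction.
\end{poc}

Call a twin \emph{high} if $G\cap J=\emptyset$ and $c,c'\in J$.

\begin{claim}\label{claim:twins}
The following classes are negligible.
\begin{enumerate}[(a),nosep]
\item Twins with $c,c'\notin J$.
\item Twins with $c\in J$ and $c'\notin J$ such that $B+c+c'$ belongs to $\cF_1$ and has its witness inside $B+c$.
\item Triples of members that pairwise form twins with a common base.
\item High twins such that, for some $z\in B$ and $j\in J-c$, the set $B+c'+j$ is a member with witness $B-z+c'$.
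\end{enumerate}
\end{claim}
\begin{poc}
(a) If $G+x$ is a member, then by Fact~\ref{fact:twin} one of $A+x,B+x$ is light with a diffuse colour. This is atypical. So $B+x$ is typically private with colour $c'$, contrary to Claim~\ref{claim:removal}.

(b) If the witness is $B$, then a member containing $B+x$ meets both $\{a,c'\}$ and $\{c,c'\}$. So $B+x$ is typically private with colour $c'$, contrary to Claim~\ref{claim:removal}.

Otherwise the witness is $B-z+c$ for some $z\in B$, and every member containing it meets $\{z,c'\}$. As $c'$ is diffuse, Fact~\ref{fact:twin} shows that typically $A+x+c\in\cF$. This rules out $z=b$. If $z\in E$, put $C=E-z$. Both $C+z$ and $C+b$ are thin. For a typical pair along $C$, the member $\bar A+b+c$ contains $B-z+c$ and avoids $\{z,c'\}$, a contradiction.

(c) Write $G=C+a_1+a_2+a_3$, where $G+c_i$ has witness $G-a_i$. Suppose $G+x$ is a member, with $x$ typical. Then two of the sets $G-a_i+x$, say for $i=1,2$, are light with colours $c_i$. Hence $c_1,c_2\in J$, and both lie in $\Pi(C+a_3+x)$. But $G+x$ avoids them, contrary to~\eqref{eq:normal}.

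So each $G-a_i+x$ is typically private with colour $c_i$, and Claim~\ref{claim:removal} gives $c_1,c_2,c_3\in J$. For a typical pair along $C$, \eqref{eq:colour} puts all three colours in $\Pi(C+a_1+\bar a_2)$, contrary to normality.

(d) The face $A+c'$ of $F'$ lies in a second member, necessarily $A+c'+c$. This member contains $E+c'$ and avoids $\{b,j\}$, so $z\ne b$. Put $C=E-z$; again $C+z$ and $C+b$ are thin. Take a typical pair along $C$, and let $S=C+b+\bar z$.

The set $\bar B+b+c'$ contains $B-z+c'$ and avoids $\{z,j\}$, so it is not a member. By Fact~\ref{fact:twin}, $\bar G+b$ is a member and $\chi(\bar A+b)=c$. As $\bar G+b$ avoids $J$, we get $\Pi(S)=\{c\}$. Thus $S+c'$ is private. Its colour lies in $\{z,j\}$ and is not $j$, by~\eqref{eq:colour}. Hence $B+\bar z+c'$ is a simple member in which $B+\bar z$ is a non-private face. So $B+\bar z$ is light and its colour is not $c'$. Its colour must then be the diffuse vertex $a$, a contradiction.
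\end{poc}

We next turn to $\cF_2$.

\begin{fact}\label{fact:line}
Suppose the configurations contain a member $H\in\cF_2$ with witness $C+e$, and let $E'\supset C$ be a thin cell. For a typical pair along $C$ and a typical vertex $x$, the set $E'+\bar e+x$ is private with colour in $P_H\cap J$.
\end{fact}

Indeed, this set contains $B_{\bar H}$ and typically avoids $P_{\bar H}$. So its colour lies in $P_{\bar H}$, and it is not diffuse by (P2).

A \emph{shield} is a pair $(F',H)\in\cF_1\times\cF_2$ of undiscarded members such that
\[
H=B+w+c,\qquad B=B_{F'},\quad w\in P_{F'},\quad c\in J\setminus F'.
\]
We attach to it a cell $E=B-q$. If $B_H\subset B$, the shield is \emph{inner} and $E=B_H$, so $P_H=\{q,w,c\}$. Otherwise it is \emph{outer}. Then $B_H=C+w$ and $B=C+q+q'$ for some $C,q,q'$. We name $q,q'$ so that, among all outer shields with this $C$, at least as many have $q\in B$ as have $q'\in B$.

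A class of pairs $(X,v)$ with $v\in[n]$ is called negligible if it has size $o(n^{d-1})$. In applying (P1)--(P3) to such a class, we first keep only those $X$ that occur with $\Omega(n)$ vertices $v$.

\begin{claim}\label{claim:shield}
For all but negligibly many pairs consisting of a shield and a vertex $v$, the set $E+v$ is normal and, if the shield is outer, the following hold.
\begin{enumerate}[(i),nosep]
\item Every member of $\cF_1$ whose witness contains $E$ meets $\{c,q\}$.
\item The set $E+v+c$ has degree at least three.
\item Every member of $\cF_2$ with witness $E$ contains $c$, and all outer shields with cell $E$ have the same vertex $c$.
\end{enumerate}
\end{claim}
\begin{poc}
For inner shields $E$ is thin, and we are done by (P2). Consider a non-negligible class of outer shields, and a typical pair along $C$. The set $B+\bar w$ lies in a member. That member is contained in $F'+\bar w$ and meets $P_{\bar H}=\{\bar q,\bar q',c\}$. As $c\notin F'$, one of $q,q'$ is determined by $C$.

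It is not $q'$. Otherwise, on a subclass, $(C,q')$ would occur in $\Omega(n)$ outer shields, and so would $(C,q)$ by our naming rule. Since each $C$ occurs in $O(n)$ outer shields, this would leave $O(1)$ possibilities for $B$ given $C$. Thus $q$ is determined by $C$. It follows that $E=C+q'$ is thin, $q'$ is rare, and $E+v$ is typically normal.

If (i) fails, choose a violating member $F_2$ for each shield. Its witness is thin. A member containing $B_{F_2}+\bar w$ lies in $F_2+\bar w$ and meets $\{q,\bar q',c\}$. As $q'$ is rare, $F_2$ meets $\{c,q\}$ after all.

By Fact~\ref{fact:line}, $E+\bar w+x$ is typically private with colour $c$ or $q$. The colour is not $q$, since $B+\bar w+x$ avoids $P_{F'}$. This gives (ii) and the first part of (iii). For the second part, add to the configuration another outer shield with cell $E$ and vertex $c_2\ne c$, and let $x$ run over the vertices $\bar w_2$ obtained from it in the same way. There are $\Omega(n^d)$ choices in all, and typically $E+\bar w+\bar w_2$ would have both colour $c$ and colour $c_2$.
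\end{poc}

We need one more negligible class. It consists of the members $F'\in\cK\cap\cF_1$ for which there are $H_2\in\cF_2$ and $c'\in P_{F'}\setminus J$ with
\begin{equation}\label{eq:extra}
B_{H_2}\subset B_{F'}\quad\text{and}\quad H_2\cap F'=B_{H_2}+c'.
\end{equation}
Here $B_{H_2}$ is thin, and for typical $x$ the only member containing $B_{F'}+x$ is $B_{F'}+x+c'$. So this class is negligible by Claim~\ref{claim:removal}. We discard it, together with all members in the configurations of Claim~\ref{claim:twins}.

\subsection{A near-injection}\label{sec:map}
Choose $v\in[n]\setminus J$ uniformly at random. Call a $d$-set $T$ \emph{free} if $v\notin T$ and $T+v\notin\cF$. Map each member $F\ni v$ to $F-v$, which is not free. Map each simple member avoiding $v$ to its private face, which is free. We now seek a free face for every other undiscarded member $F$. All further discards will have expected total size $O_d(\eta)n^{d-2}+o(n^{d-2})$. First discard the members of every shield for which the conclusion of Claim~\ref{claim:shield} fails.

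\medskip\noindent\textbf{Members of $\cF_1$.}
Put $B=B_F$. Discard $F$ if $B+v$ is exceptional, or light with colour outside $J$. If $B+v$ is private with colour $c$, then $c\in P_F$ and $F-c$ is free. We map $F$ to $F-c$ and call it \emph{direct with colour $c$}.

Otherwise, by~\eqref{eq:heavy}, $B+v$ is light with a colour $a\in J$. Then $P_F=\{a,b\}$ for some $b$, and both $B+v+a$ and $F^*=B+v+b$ are members. There are two possibilities for the witness of $B+v+a$.
\begin{itemize}
\item It is $E+v$, where $E=B-z$. We call $F$ \emph{blocked}, give it no image, and charge it to $E$. Here $a=m(E+v)$, and
\begin{equation}\label{eq:blocked}
E+v+z+b\text{ is the only member that contains $E+v$ and avoids }m(E+v).
\end{equation}
Hence $E$ determines $F=E+z+b+a$.

\item It is $B$. For each $F$ this happens for only $O(1)$ vertices $v$. Discard $F$ unless $B\cap J=\emptyset$ and $F^*$ is simple. To bound the loss, suppose $F^*\in\cF_1$ has a witness disjoint from $J$. Then $b\notin J$, since $B+v$ is not the base of a twin. So $m(B_{F^*})$ is undefined or outside $J$. Thus there are $O_d(\eta)n^{d-1}+O(n^{d-2})$ possible non-simple members $F^*$, each arising from $O_d(1)$ pairs $(F,v)$. If $F$ is not discarded, we call it \emph{diverted}. The private face of $F^*$ is then $F^*-s$ for some $s\in B$.
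\end{itemize}

\noindent\textbf{Members of $\cF_2$.}
Put $E=B_F$. After a negligible discard, $E+v$ is normal and $m=m(E+v)$ lies in $P_F\cap J$, by~\eqref{eq:heavy} and (P2). If $F-c$ is free for some $c\in P_F\cap\Pi(E+v)$, choose one such $c$, map $F$ to $F-c$, and again call $F$ \emph{direct with colour $c$}.

Otherwise $F-a+v$ is a member for every $a\in P_F\cap\Pi(E+v)$. We show that, with negligibly many exceptions, one of these members is simple. By (P2), a non-simple one typically lies in $\cF_1$ and has a witness $S$ with $S\cap J=\emptyset$ and $m(S)\in P_F\cap J$. So if $F-m+v$ is not simple, then $P_F=\{m,p,q\}$ with $q\in\Pi(E+v)$, and $p\notin J$ by normality. If $F-q+v$ were not simple either, then $E+p+v$ would be the base of a twin, which is atypical.

Discard the exceptions, choose $a$ such that $F^*=F-a+v$ is simple, and call $F$ \emph{diverted}. The private face of $F^*$ is $F^*-s$ for some $s\in F$. Here $s\notin J$, for otherwise $F$ could be made direct with colour $s$.

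\medskip
In both cases we map a diverted member $F$ to $F-s$. This face is free because $F^*-s$ is private. Note also that a direct member $F$ with colour $c$ satisfies
\begin{equation}\label{eq:direct}
E+v+c\text{ is non-private for every cell }E\subseteq B_F.
\end{equation}

\begin{claim}\label{claim:diverted}
With negligibly many exceptions, a diverted member shares its image with no other member.
\end{claim}
\begin{poc}
Let $Q=F-s$ and $S=Q-a$, so that $S+v$ is private with colour $s$. The pair $(Q,v)$ determines $F$ up to $O(1)$ choices, so we may assume $|Q\cap J|\le2$. Suppose $F_2\ne F$ also has image $Q$. It is neither diverted with the same $a$ nor direct with witness $S$, as either would give $F_2=Q+s=F$. Hence there is a cell $E_2=S-s_2$, disjoint from $J$ and determining $Q$ up to $O(1)$ choices, such that
\begin{itemize}[nosep]
\item $E_2+v+a$ is private, or
\item $F_2$ is direct with witness $E_2$ and colour in $\Pi(E_2+v)-a$.
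\end{itemize}
Typically $E_2+v$ is normal. The member $F^*=E_2+v+s+s_2$ avoids $\Pi(E_2+v)$, so $|\Pi(E_2+v)|\le1$. Both alternatives are therefore excluded once we show that $a\in\Pi(E_2+v)$.

We use the following step. Let $T$ be a light face of $F^*$, and let $R\subset T$ be a $(d-1)$-set with $R+a$ non-private. By Claim~\ref{claim:concentration} we may take $\chi(T)$ to be constant, and apply Claim~\ref{claim:normal} to $J+\chi(T)$. The simple member $F^*$ contains neither $a$ nor $\chi(T)$. So if $R$ is normal, then $\chi(T)=a$, and $R'+a$ is non-private for every $(d-1)$-set $R'\subset T$.

Suppose $F\in\cF_1$. Each of $E_2+s$ and $E_2+v$ determines $(F,v)$ up to $O(1)$ choices. Thus, among $\Omega(n^{d-1})$ offending pairs $(F,v)$, the set $R=E_2+s$ is typically normal, and all vertices of $T=E_2+s+v$ are diffuse. So the non-private set $T$ is typically light. Since $R+a\subset F$ is non-private, the step applies.

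Suppose $F\in\cF_2$, with witness $E$. Keeping only those $(F,E_2)$ that occur with $\Omega(n)$ vertices $v$ makes $E_2$ thin. We know that $a\in\Pi(E+v)$, so assume $E_2\ne E$.

If $|E\cap E_2|=d-3$, consider the face $T=(E\cup E_2)+v$ of $F^*$. If it is non-private, then it is typically light, and the step applies with $R=E+v$. If it is private, then $F=(E\cup E_2)+a+s$, so $P_F\cap J=\{a\}$. Now Fact~\ref{fact:line} with $x=v$ and~\eqref{eq:colour} give $a\in\Pi(E_2+v)$.

Otherwise $E=D+s+s_2$ and $E_2=D+p+q$, with $|D|=d-4$. As $E_2$ is thin, $p$ and $q$ cannot both be determined by $C=D+s$. Say $p$ is rare. Each of the $O(n^{d-2})$ non-normal sets equals $C+p+v$ for only $o(n)$ pairs $(F,v)$, so $C+p+v$ is typically normal. The faces $E+p+v$ and $E_2+s+v$ are typically light. Apply the step to the first with $R=E+v$, and then to the second with $R=C+p+v$.
\end{poc}

\begin{claim}\label{claim:small}
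With negligibly many exceptions, two direct members of $\cF_2$ have distinct images.
\end{claim}
\begin{poc}
Let $F=G+c$ and $F'=G+c'$ have image $G$ and witnesses $E,E'$.

If $E=E'$, then $m(E+v)\in\{c,c'\}$ by~\eqref{eq:normal}. But $m(E+v)\in P_F\cap P_{F'}\subset G$, a contradiction.

If $|E\cap E'|=d-3$, write $G=(E\cup E')+p$, so that $P_F\cap P_{F'}=\{p\}$. Apply Fact~\ref{fact:line} with $H=F$ and $x=v$. The resulting colour also lies in $P_{F'}$, so it is $p$. Thus $\Pi(E'+v)=\{c',p\}$, and symmetrically $\Pi(E+v)=\{c,p\}$. Typically some member contains $(E\cup E')+v$. It meets both pairs, so it equals $G+v$. But $G$ is free.

If $|E\cap E'|=d-4$, there are $\Theta(n^d)$ pairs of configurations with the same set $E\cap E'$. For a typical one, $E\cup\bar E'$ is a private $d$-set avoiding $P_F\cup P_{\bar F'}$. Its colour lies in $P_F\cap P_{\bar F'}$ and, by Claim~\ref{claim:concentration}, is not diffuse. This forces $c=c'$.
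\end{poc}

Discard the exceptions in these two claims, and the members of twins whose core $E$ has $E+v$ non-normal. Also discard every diverted member of $\cF_1$ that equals $B+c+c'$ for some twin. There are $O(n^{d-2})$ candidates, each diverted for $O(1)$ vertices $v$. Now fix $v$ so that the number of discarded members plus the number of uncovered sets containing $v$ is $O_d(\eta)n^{d-2}$. The rest of the proof involves no further exceptions.

\subsection{Charging the collisions}\label{sec:charge}
All members with a common image are now direct. At most one of them lies in $\cF_2$. Any two in $\cF_1$ form a twin, so there are at most two of those.

Let $F'=G+c'\in\cF_1$ share its image $G$, and write $G=B+y$ with $B=B_{F'}$. Its \emph{partner} $G+c$ is the member of $\cF_2$ with image $G$ if there is one, and the other member of the twin if not. In the first case $(F',G+c)$ is a shield, and its cell $E$ satisfies $c\in\Pi(E+v)$ by~\eqref{eq:direct} or Claim~\ref{claim:shield}(ii).

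If $c\in J$, call $B+c$ the \emph{spare set} of $F'$. It is free, covered and non-private. The only members that can contain it are $G+c$ and $B+c+c'$.

\begin{claim}\label{claim:spare}
Distinct members have distinct spare sets.
\end{claim}
\begin{poc}
Suppose $B+c=B_2+c_2$. If $c=c_2$, then $B=B_2$, and $G_2$ is $G$ or $B+c'$. The latter is not free, so the two members coincide. If $c\ne c_2$, then $B=E+c_2$ and $B_2=E+c$ for a cell $E$. As $E$ is the only cell in $B$ disjoint from $J$, it is the core of the twin, or the cell of the shield, formed by $F'$ and its partner. Thus $E+v+c$ is non-private, whereas $B_2+v$ is private.
\end{poc}

If the spare set of $F'$ is not an image, we \emph{release} $F'$ by mapping it there instead. Call an unreleased $F'$ with $c\in J$ \emph{shielded} if its partner lies in $\cF_2$ or if $c'\notin J$.

Every shielded member has a shield $(F',H)$. If the partner lies in $\cF_2$, take $H=G+c$. Otherwise $c'\notin J$, and $B+c$ is the original image of $H=B+c+c'$. By our discards, $H$ is not a diverted member of $\cF_1$, nor a direct one (Claim~\ref{claim:twins}(b)). Hence $H\in\cF_2$.

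In every case the cell $E=B-q$ of this shield satisfies
\begin{equation}\label{eq:shield}
c\in\Pi(E+v),\qquad q\notin\Pi(E+v).
\end{equation}
The second assertion holds because $B+v$ is private. The first remains to be checked only for an inner shield with $H=B+c+c'$. There $m(E+v)\in\{q,c,c'\}\cap\Pi(E+v)$, so $m(E+v)=c$.

We remove each shielded member from the domain of the map and charge it to the cell of its shield. The collisions that remain are twins with both colours in $J$. Call a cell \emph{mixed} if it lies in the witnesses of two differently coloured members of remaining high twins.

\begin{claim}\label{claim:charge}
No cell has been charged twice. A charged cell is neither mixed nor the core of a remaining twin.
\end{claim}
\begin{poc}
First let $E$ be charged by a shielded member $F'$, with the notation above. We use the subscript $2$ for another colliding member $F_2'=G_2+c_2'$ of $\cF_1$, with witness $E+q_2$, image $G_2=E+q_2+y_2$ and partner $G_2+c_2$.

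\smallskip\noindent\emph{Case 1: $c'\notin J$.}
The member $E+v+q+c'$ avoids $\Pi(E+v)$, so $\Pi(E+v)=\{c\}$. By~\eqref{eq:direct}, $E$ is neither mixed nor the core of a remaining twin.

Suppose a second shielded member $F_2'$ is charged to $E$. Then $c_2=c$ and $c_2'\notin J$. If $q\in F_2'$, then $q\in G_2$, because $E+v+q$ is private and $E+v+c_2'$ is not. The member $G_2+c$ then meets $\{y,c'\}$. As $B+c'$ is not free, $G_2=G$, which is excluded by Claim~\ref{claim:twins}(a). So $q\notin F_2'$, and symmetrically $q_2\notin F'$.

By Claim~\ref{claim:shield}(i), the shield $(F_2',H_2)$ is therefore inner. The member $E+v+q+c'$ meets $P_{H_2}=\{q_2,w_2,c\}$, which forces $w_2=c'$. Thus~\eqref{eq:extra} holds and $F'$ was discarded, a contradiction.

\smallskip\noindent\emph{Case 2: $c'\in J$.}
Now $\Pi(E+v)=\{c,c'\}$ and $H=G+c$. We first show that
\begin{equation}\label{eq:unique}
c_2'=c',\quad c_2\in J,\quad y_2\ne c\qquad\Longrightarrow\qquad F_2'=F'.
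\end{equation}
Note that $q_2\ne c$, as $E+v+q_2$ is private. If the shield is inner, then $E+v+q_2+c'$ meets $\{q,y,c\}$, so $q_2\in G$. Then $H$ meets $\{y_2,c'\}$, so $y_2\in G$ too. If the shield is outer, then $q\in G_2$ by Claim~\ref{claim:shield}(i). So $G_2+c_2$ meets $\{y,c'\}$. Here $y\in B_H$ lies outside $J$, so $y\in G_2$. Either way $G_2=G$, proving~\eqref{eq:unique}.

By~\eqref{eq:unique}, $E$ is neither mixed nor the core of a remaining twin. A second shielded member charged to $E$ would also fall under Case 2, and by~\eqref{eq:unique} it would have $(c_2,c_2')=(c',c)$. Then $c_2\notin H$ and $c\notin H_2$. If either shield is outer, this contradicts Claim~\ref{claim:shield}(iii). If both are inner, it contradicts $m(E+v)\in\{c,c'\}\cap H\cap H_2$.

\smallskip
Now let $E$ be charged by a blocked member $F_0=E+z+b+m$, where $m=m(E+v)\in J$ and $B_{F_0}=E+z$. Suppose a direct member has witness $B=E+q$ and colour $c'\ne m$. By~\eqref{eq:blocked}, and because $E+z+v$ is non-private, $q=b$ and $c'=z$. Thus $F_0=B+m+c'$ has witness $E+c'$. If the direct member has a partner of colour $m$, then it was released, since $F_0$ has no image. If it lies in a high twin whose other colour is not $m$, then it was discarded by Claim~\ref{claim:twins}(d). Hence $E$ is not mixed. Nor is it the core of a remaining twin, since by~\eqref{eq:normal} one colour of that twin would be $m$.

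Finally, suppose a shielded member $F'$ is also charged to $E$. It was not released, so $c\ne m$. Then $\Pi(E+v)=\{c,m\}$, and we are in Case 2 with $c'=m$. An inner shield is impossible because $m\notin H$. An outer shield is impossible because Claim~\ref{claim:shield}(ii) contradicts~\eqref{eq:blocked}.
\end{poc}

The members of the remaining twins have distinct witnesses. Indeed, two with the same witness $A$ would have the same colour, say $A+y+c$ and $A+y'+c$. Both partners would then equal $A+y+y'$, which has only one image.

We next dispose of the remaining twins that are not high. For each cell $E$ that is the core of such a twin, choose one of them and label it so that $b\in J$. Remove one of its members and charge it to $E$.

\begin{claim}\label{claim:low}
Consider another remaining twin that is high or has core $E$. If it has a member $F_2=G_2+c$ with witness $A_2\supset E$, then $A_2+b$ is an uncovered $d$-set.
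\end{claim}
\begin{poc}
Write $A_2=E+a_2$ and $G_2=A_2+y_2$. It suffices to show that $G_2$ avoids $\{a,b,c'\}$. Then $\{y_2,c\}$ and $\{a,c'\}$ are disjoint from each other and from $A_2+b$, and no member containing $A_2+b$ can meet both.

If the second twin has core $E$, its colours are $c,c'$. If $a\in G_2$, then $G_2+c'$ meets $\{b,c\}$, giving $G_2=G$. The case $b\in G_2$ is symmetric.

If the second twin is high, then $b,c'\notin G_2$. If $a=a_2$, then $G+c'$ contains $A_2$ and avoids $P_{F_2}$. If $a=y_2$, then the partner of $F_2$ meets $\{b,c\}$ and so equals $G_2+b$. Its face $A_2+b$ lies in a second member. That member avoids $a$ but must meet both $\{a,c\}$ and $\{a,c'\}$, which is impossible.
\end{poc}

Remove each such $F_2$ and charge it to $A_2+b$, choosing one such set if there are several. This uncovered set $T$ meets $J$, and it determines $F_2$. Indeed, either $T\setminus J=A_2$, or $T\setminus J=E$, which determines $b$ and hence $A_2$.

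All remaining twins are now high. No charged cell is mixed with respect to them, and no uncovered set disjoint from $J$ has been charged.

\subsection{Counting the high twins via matrix scaling}\label{sec:scaling}

\begin{lemma}\label{lem:scaling}
The number $N$ of remaining twins is at most the number of mixed cells plus the number of uncovered sets disjoint from $J$.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the set of the $2N$ witnesses in these twins. Each $A\in\mathcal W$ has a colour $c(A)\in J$ and a base $A+y(A)$ disjoint from $J$. Every member containing $A$ meets $\{c(A),y(A)\}$. The base of another remaining twin lies in a member avoiding $c(A)$. Therefore
\begin{equation}\label{eq:own}
\text{the only base of a remaining twin that contains $A$ is $A+y(A)$.}
\end{equation}

Define a graph on $\mathcal W$. Two witnesses from different twins are adjacent if
\[
|A\cap A'|=d-2,\qquad c(A)\ne c(A'),\qquad y(A)\ne y(A').
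\]
In this case $A\cup A'$ avoids $y(A)$ and $y(A')$ by~\eqref{eq:own}, so it is uncovered. The two witnesses of one twin are adjacent if and only if no other remaining twin has the same core. We call such an edge \emph{special}.

At a core $E$, only the two colours in $\Pi(E+v)$ occur. By~\eqref{eq:own}, a witness of a twin with core $E$ has a different value of $y$ from every other witness containing $E$. So the graph has a perfect matching. At a core with one twin, use the special edge. At a core with several, arrange the twins cyclically and match the first-colour witness of each to the second-colour witness of the next.

Replace each edge by two opposite arcs. By Theorem~\ref{thm:SK}, there are weights $x_e=\alpha_A\beta_{A'}$ on the arcs $e=(A,A')$ such that all in-weights and out-weights lie within $\delta$ of $1$. Put $e$ in two \emph{classes}, indexed by the mixed cell $E=A\cap A'$ and by the $d$-set $T=A\cup A'$. For a class $K$, let $x_K^+(A)$ and $x_K^-(A)$ be the weight of its arcs leaving and entering $A$. Set
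\[
z_e^K=\frac{x_e^2}{x_K^+(A)\,x_K^-(A')},\qquad p_e=x_E^+(A)\,x_T^+(A),\qquad q_e=x_E^-(A')\,x_T^-(A').
\]
Given $A$, the pair $(E,T)$ determines $A'$, and conversely. Hence $\sum p_e$ and $\sum q_e$ are each at most $2N(1+\delta)^2$. Also $z_e^Ez_e^Tp_eq_e=x_e^4$, and $z_e^T=1$ when $e$ is special.

Put $r_e=2\sqrt{z_e^E}$ for special arcs and $r_e=z_e^E+z_e^T$ for the others. The AM--GM inequality gives $r_e+p_e+q_e\ge4x_e$, and so
\begin{equation}\label{eq:lower}
\sum_er_e\ge8N(1-\delta)-4N(1+\delta)^2.
\end{equation}
Attribute each term involving $z_e^K$ to the class $K$. Only mixed cells and uncovered sets disjoint from $J$ receive anything. We show that each receives at most $4$; the lemma then follows from~\eqref{eq:lower} as $\delta\to0$.

Order the possible tails by independent exponential clocks of rates $\alpha_A$, and independently order the possible heads using rates $\beta_{A'}$. Call an arc of $K$ \emph{mutual} if each endpoint is the first neighbour of the other within $K$. The probability of this is exactly $z_e^K$. List the mutual arcs $(A_i,A_i')$ in the order of their heads. Then $(A_i,A_j')$ is not an arc of $K$ for $j<i$. As in the proof of the skew Bollob\'as theorem~\cite{Frankl}, this gives a triangular submatrix. So the number of mutual arcs is at most the rank of any matrix whose nonzero entries are exactly the arcs of $K$.

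If $K$ is an uncovered set or a cell that is not a core, use the matrix
\[
\Big(\big(c(A)-c(A')\big)\big(y(A)-y(A')\big)\Big)_{A,A'},
\]
indexed by the witnesses contained in, or containing, $K$. Here vertices are regarded as integers. This matrix has rank at most $4$. If $K$ is the core of several twins, first replace the two values of $y$ in each of these twins by one new number, different for different twins. The same matrix then works. In all these cases $\sum_ez_e^K\le4$.

Finally, let $K$ be the core of a single twin, with witnesses $A,B$. Consider only the arcs from colour $c(A)$ to colour $c(B)$. At most two of them are mutual, since $(y-y')_{y,y'}$ has rank at most $2$. Among the witnesses containing $K$, let $\lambda$ be the probability that $A$ is the first tail of its colour, and $\mu$ the probability that $B$ is the first head of its colour. Each of $A,B$ is adjacent to all witnesses of the other colour that contain $K$. So the special arc has $z_e^K=\lambda\mu$, and at most one arc is mutual if either event occurs. This direction therefore contributes at most
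\[
1+(1-\lambda)(1-\mu)-\lambda\mu+2\sqrt{\lambda\mu}=2-(\sqrt\lambda-\sqrt\mu)^2\le2.
\]
The opposite direction also contributes at most $2$.
\end{proof}

Remove one member from each remaining twin. By Section~\ref{sec:charge} and Lemma~\ref{lem:scaling}, at most $\binom n{d-2}+u$ members have been blocked or removed in total. All other undiscarded members are mapped injectively to covered $d$-sets avoiding $v$. There are at most $\binom{n-1}{d}-u+O_d(\eta)n^{d-2}$ such sets. Adding back the discarded members gives~\eqref{eq:goal}. Since $\eta$ was arbitrary, Theorem~\ref{thm:main} follows.

\section{Concluding remarks}\label{sec:conclusion}
The charging argument is tight for the construction behind~\eqref{eq:AK}. That family consists of all $(d+1)$-sets containing $\{1,2\}$, together with $T+1$ or $T+2$ for each $d$-set $T\subseteq[n]\setminus\{1,2\}$. One takes $T+1$ if $3\in T$ and $T+2$ if $4\in T$, so both are taken when $3,4\in T$. Here $u=0$, and each cell $E$ avoiding $\{1,2,3,4\}$ is the core of the twin $E+3+4+1,\ E+3+4+2$. Thus almost every cell pays for one member.

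Question~\ref{question} itself remains open for $d\ge3$, and so does the conjecture of Tran and Xu on the exact value of $M_3(n)$. Combining Theorem~\ref{thm:main} with~\cite{TX,ZG}, for large $n$ we have
\[
\binom{n-6}{d-3}\le M_d(n)-\binom{n-1}{d}-\binom{n-4}{d-2}\le o(n^{d-2}).
\]
We expect the true order to be $n^{d-3}$. Our argument passes to subsequences and uses the removal lemma, so it gives no power saving. A stability version of Theorem~\ref{thm:main} seems the natural next step.

\end{document}
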